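\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,tikz}
\usetikzlibrary{positioning}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Explicit Stochastic Codes on the Gilbert--Varshamov Bound\\ via List Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit codes that attain the Gilbert--Varshamov bound when the encoder may toss private coins. Sender and receiver share no randomness, the adversary is unbounded and sees the codeword, and no hardness assumption is made. We prove the following.
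\begin{itemize}
\item[(i)] For every prime power $q$, every $\delta\in(0,1-1/q)$ and every $\eps>0$, there is an explicit stochastic code over $\F_q$ of rate $1-H_q(\delta)-\eps$ with $\tO(n)$ time encoding. For \emph{every} message, with probability $1-2^{-\Omega(n)}$ over the coins, the codeword is at distance more than $\delta n$ from \emph{all} other codewords.
\item[(ii)] Hence there is an explicit deterministic code of this rate in which all but a $2^{-\Omega(n)}$ fraction of the codewords are at distance more than $\delta n$ from all others.
\item[(iii)] For $q=2$ and $\delta\ge0.44$, such codes can be decoded from $\delta n/2$ errors in polynomial time, and in near-linear time when $\delta$ is close to $1/2$.
\end{itemize}
The proof list decodes a Reed--Solomon code up to the Gilbert--Varshamov distance with subexponential lists, by the hidden derivative method of~\cite{BCPZZ}. The coins are then added onto the codeword in such a way that its list of close neighbors does not depend on them. Obtaining the same distance for all codewords without exception remains open.
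\end{abstract}

\tableofcontents

\section{Introduction}

The Gilbert--Varshamov (GV) bound~\cite{Gil,Var} states that there are codes over $\F_q$ of relative distance $\delta$ and rate $1-H_q(\delta)-o(1)$. For binary codes no better trade-off is known, and for seventy years no efficient deterministic construction has matched it. Explicit constructions do reach the optimal parameters when the alphabet is allowed to grow. For instance, expander-based codes achieve list decoding capacity~\cite{JMST}, and Jeronimo and Singh~\cite{JS} and Srivastava and Tulsiani~\cite{ST} decode them in near-linear time. Over a fixed alphabet, the Tanner codes of~\cite{JS} have rate about $1-2H_q(\delta_0)$ at distance about $\delta_0^2$, far below the GV bound. Behind this line of work stands the following question:
\begin{center}
Can an explicit binary code correct as many adversarial errors as a random one?
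\end{center}
We answer it affirmatively for unique decoding, at every rate, provided that an exponentially small probability of failure is allowed.

The probability is over coins tossed by the encoder at each transmission. The code is fixed by a deterministic algorithm, and the receiver is never told the coins. The adversary chooses the message, sees the coins and the codeword, and has unlimited time to choose the errors. We call a codeword \emph{isolated} if no other codeword, for any message and any coins, lies within distance $\delta n$ of it. An isolated codeword survives every pattern of $\delta n/2$ errors.

This is a stronger requirement than a Monte Carlo construction, in which both parties know the seed that selects the code. One cannot simply prepend that seed to the codeword, since the adversary can overwrite any short part of the transmission. Nor do the coins make the combinatorial problem easier: the isolated codewords form an ordinary code of distance $\delta$. In particular, a better rate than ours for $q=2$ would beat the GV bound itself.

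Our first main result is an explicit construction at every rate and over every finite field.

\begin{theorem}[Main I - Informal version of Theorem~\ref{thm:main}]
Let $q\ge2$ be a prime power and $\delta\in(0,1-1/q)$. For any $\eps>0$, there is an explicit family of stochastic codes over $\F_q$ such that
\begin{enumerate}
\item the rate is at least $1-H_q(\delta)-\eps$,
\item for every message, the codeword is isolated at distance $\delta n$ with probability $1-2^{-\Omega(n)}$, and
\item encoding takes $\tO(n)$ time, and decoding an isolated codeword from $\delta n/2$ errors takes $2^{n^{1-\Omega(\eps)}}$ time.
\end{enumerate}
\end{theorem}

\begin{remark}
If the coins are regarded as part of the message, the encoder becomes deterministic and all but a $2^{-\Omega(n)}$ fraction of its codewords are isolated. So the GV bound is attained explicitly under the average error criterion.
\end{remark}

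Our second main result adds efficient decoding at low rates.

\begin{theorem}[Main II - Informal version of Theorem~\ref{thm:dec}]
Let $\delta\in[0.44,1/2)$. For any $\eps>0$, there is an explicit family of binary stochastic codes such that
\begin{enumerate}
\item the rate is at least $1-H_2(\delta)-\eps$,
\item for every message, the codeword is isolated at distance $\delta n$ with probability $1-2^{-\Omega(n)}$, and
\item isolated codewords are decoded from $\delta n/2$ errors in polynomial time, and in randomized $\tO(n)$ time if $\delta$ exceeds an absolute constant less than $1/2$.
\end{enumerate}
\end{theorem}

Since $1-H_2((1-\beta)/2)>\beta^2/(2\ln2)$, we get the following in the large distance regime, where Ta-Shma's codes~\cite{TS} have rate $\beta^{2+o(1)}$.

\begin{corollary}
For every sufficiently small constant $\beta>0$, there is an explicit family of binary stochastic codes of rate $\beta^2/(2\ln 2)$ that corrects a $(1-\beta)/4$ fraction of adversarial errors in randomized $\tO(n)$ time, except with probability $2^{-\Omega(n)}$ over the encoder's coins.
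\end{corollary}

\noindent\textbf{Related Work}: For most binary rates, the best explicit codes come from concatenation~\cite{For,Zya,KTV} and lie strictly below the GV bound. Algebraic geometry codes exceed the bound over large enough fields~\cite{TVZ}. Ta-Shma's codes approach it as $\delta\to1/2$, up to the $o(1)$ in the exponent, and are decodable in near-linear time~\cite{JST}. All of these have a true minimum distance, which our codes are not claimed to have. Thommesen~\cite{Tho} showed that concatenation with random inner codes attains the GV bound, and Guruswami and Indyk~\cite{GI} decoded such codes efficiently at low rates. Their construction is Monte Carlo. Main II is an explicit stochastic counterpart, and uses the same balance between inner and outer rates.

Stochastic codes have mostly been used against restricted channels. Guruswami and Smith~\cite{GSm} achieve capacity when the errors are independent of the codeword, and Shaltiel and Silbak~\cite{SS} treat computationally bounded channels. Our last step follows an idea of~\cite{GSm}, who prune the list of a linear code with an algebraic manipulation detection (AMD) code~\cite{CDFPW}. At rates above $1/2$, a statement for almost all messages also follows from a union bound for the cubic codes of Karpovsky and Taubin~\cite{KT}. That argument fails at lower rates, where there are more error patterns than messages. To our knowledge, no explicit construction covering all rates was known under either criterion.

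Our algebraic tool is the hidden derivative method of Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ}; see also Jeronimo~\cite{Jer} and Harsha, Kumar and Saptharishi~\cite{HKS}. The interpolation in Section~\ref{sec:rs} is theirs. We carry out the count with weighted multiplicities in the manner of Koetter and Vardy~\cite{KV}, and with a number of derivatives that grows with the field. The resulting differential equation is solved by power series, following Kopparty~\cite{Kop}.

\medskip
\noindent\textbf{Concurrent Work}: Yuan and Zhu~\cite{YZ} construct binary linear codes on the GV bound deterministically in time $2^{O(n/\sqrt{\log n})}$, and Silas~\cite{Sil} list decodes random LDPC codes up to capacity in the same time. Both use a recent subexponential counting algorithm, which we do not need.

\medskip
\noindent\textbf{Future Work}: Our results stop short of the classical problem, since we cannot recognize and remove the rare codewords that are not isolated in polynomial time. We also leave open polynomial time decoding at all rates, and explicit binary codes at list decoding capacity with small lists.

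\section{Preliminaries}

\subsection{Codes}

We write $\Delta$ for the Hamming distance and $H_q$ for the $q$-ary entropy function. The notation $\tO(\cdot)$ hides polylogarithmic factors. Outside Section~\ref{sec:rs}, implicit constants may depend on the fixed parameters, such as $q,\delta,\eps$, and the block length is assumed large. Near-linear running times are on a RAM, after deterministic polynomial time preprocessing. By increasing $\delta$ slightly, we may take it to be rational.

\begin{definition}[Stochastic code]
A stochastic code is a map $\Enc:\cM\times\Omega\to\F_q^n$, and its rate is $(\log_q|\cM|)/n$. A family is explicit if $\Enc(x,r)$ is computable from $n,x,r$ in deterministic time $n^{O(1)}$.
\end{definition}

\begin{definition}[Isolation and distance]
A pair $(x,r)$ is $\delta$-isolated if
\[
\Delta\big(\Enc(x,r),\Enc(x',r')\big)>\delta n\qquad\text{for all }(x',r')\ne(x,r).
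\]
The code has distance $\delta$ with failure probability $\beta$ if, for every $x\in\cM$, the pair $(x,r)$ is $\delta$-isolated with probability at least $1-\beta$ over a uniform $r\in\Omega$.
\end{definition}

We use one auxiliary code of small constant rate. A vector is \emph{$w$-flat} if it is constant on each of the runs $\{1,\dots,w\},\{w+1,\dots,2w\},\dots$ of coordinates.

\begin{fact}\label{fact:pad}
Fix $q$, $\delta<1-1/q$ and $w\ge1$. For every large $n$ divisible by $w$ there is an explicit injective linear map $G:\F_q^{2h}\to\F_q^n$, with $h=\Theta(n)$, such that
\begin{enumerate}
\item every codeword is $w$-flat,
\item every ball of radius $\delta n$ contains $O(1)$ codewords, and
\item encoding, and decoding from $\delta n/2$ errors, take $\tO(n)$ time.
\end{enumerate}
\end{fact}

To see this, take a Zyablov code~\cite{Zya} whose designed distance is so close to $1-1/q$ that its Johnson radius exceeds $\delta$. Repeat every symbol $w$ times, and append $o(n)$ zeros to reach length $n$. The second item is the Johnson bound. The third follows from fast Reed--Solomon algorithms and generalized minimum distance decoding~\cite{For}, with the inner code handled by table lookup.

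\subsection{Algebraic Manipulation Detection}

Let $K$ be a finite field whose characteristic does not divide $d+2$. For $x\in K^d$ and $r\in K$, define
\[
\theta(x,r)=r^{d+2}+\sum_{i=1}^d x_ir^i .
\]

\begin{lemma}[\cite{CDFPW}]\label{lem:amd}
If $(x',g_1,g_2)\ne(x,0,0)$, then $\theta(x',r+g_1)=\theta(x,r)+g_2$ holds for at most $d+1$ values of $r$.
\end{lemma}
\begin{proof}
The difference of the two sides is a polynomial in $r$ of degree at most $d+1$. If $g_1\ne0$, its coefficient of $r^{d+1}$ is $(d+2)g_1\neq0$. If $g_1=0$, it equals $\sum_i(x_i'-x_i)r^i-g_2$, which is again nonzero.
\end{proof}

\subsection{Derivatives}

The Hasse derivatives of a polynomial $f$ are defined by $f(X+Z)=\sum_jf^{(j)}(X)Z^j$. Setting $X=a+t$ and $Z=-t$ shows that, for every $s$, there is a polynomial $E_f$ with
\begin{equation}\label{eq:taylor}
f(a+t)=f(a)-\sum_{j=1}^s(-t)^jf^{(j)}(a+t)+t^{s+1}E_f(t).
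\end{equation}
For $Q\in\F_p[X,Y_0,\dots,Y_s]$ we write $Q_f(X)=Q(X,f,f^{(1)},\dots,f^{(s)})$. The $Y$-degree of $Q$ is its total degree in $Y_0,\dots,Y_s$.

\section{Technical Overview}

Suppose first that we had an explicit \emph{linear} code on the GV rate with only $2^{o(n)}$ codewords of weight at most $\delta n$. We could encode a message $x$ by applying this code to $(x,r,\theta(x,r))$, where $r$ is a short random string. Any close codeword differs from ours by one of the $2^{o(n)}$ light words, and this set does not depend on $r$. By Lemma~\ref{lem:amd}, each nonzero light word leads to a valid tag with exponentially small probability. A union bound then isolates our codeword. We do not know such a linear code, and we replace it in two steps.

\medskip
\noindent\textbf{Subexponential lists at the GV distance}.
Consider a Reed--Solomon code of length $N$ and dimension $k$ over a prime field $\F_p$, with a list of $\ell_i$ candidates at position $i$. Interpolation with $s$ hidden derivatives succeeds roughly when $\sum_i\log_s\ell_i<N-k$, and leaves $p^{O(s)}$ solutions. For a random code the threshold is the same expression with $\log_p$ in place of $\log_s$. If $p=\Theta(N)$ and $s=p^{1-\eta}$, the two thresholds nearly agree, and $p^{O(s)}$ is still subexponential.

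Now write each symbol in base $q$. The condition involves only the \emph{total} entropy of the lists, so the adversary gains nothing by concentrating errors on some of the symbols. This is the loss that keeps the usual analysis of concatenated codes below the GV bound. We obtain a map $\Phi$ on the GV rate with $2^{o(n)}$ codewords in every ball of radius $\delta n$.

\medskip
\noindent\textbf{Making the neighbors independent of the coins}.
The map $\Phi$ is not additive. If the coins were part of its input, the close neighbors of the codeword would change with the coins in an unknown way, and the union bound would fail. So we keep the coins out of $\Phi$ and send
\[
\Phi(f)+G\big(r,\theta(f,r)\big),
\]
where $G$ is the linear code of Fact~\ref{fact:pad}. We call the second term the \emph{pad}. It covers the whole block, so the adversary cannot cut it out. Since it is flat, it takes only $p^{O(1/w)}$ values on the digits of any one Reed--Solomon symbol. We can allow all of these values in the lists at a cost of $O(1/w)$ in the rate. Finally, changing $r$ translates the codeword by an element of $G$, so the neighbors, described by a message and a pad \emph{difference}, stay the same. The union bound applies again.

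\begin{figure}[h]
\centering
\begin{tikzpicture}[node distance=0.5cm,every node/.style={draw,rounded corners=2pt,minimum height=0.9cm,font=\small}]
\node (a) {Hidden Derivatives};
\node (b) [right=of a] {Subexponential Lists};
\node (c) [right=of b] {Linear Pad};
\node (d) [right=of c] {AMD Tag};
\draw[->,thick] (a)--(b); \draw[->,thick] (b)--(c); \draw[->,thick] (c)--(d);
\end{tikzpicture}
\caption{The steps that isolate a codeword.}
\end{figure}

\section{Soft List Recovery of Reed--Solomon Codes}\label{sec:rs}

This section proves the algebraic statement that we need. The input assigns a cost to each symbol at each position. A list of size $\ell$ corresponds to cost $\log_s\ell$ on its elements and infinite cost elsewhere. Implicit constants in this section are absolute.

\begin{theorem}\label{thm:rs}
For every $\eta\in(0,1)$ there is $s_0(\eta)$ such that the following holds. Let $p$ be a prime, $s_0(\eta)\le s<p$ and $1\le k\le N\le p$. Let $a_1,\dots,a_N\in\F_p$ be distinct, and let $c_1,\dots,c_N:\F_p\to[0,\infty]$ satisfy $\sum_us^{-c_i(u)}\le1$ for each $i$. Then
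\[
\cL=\Big\{f\in\F_p[X]\;:\;\deg f<k,\ \ \sum_{i=1}^N\min\{1,c_i(f(a_i))\}\le(1-\eta)N-k\Big\}
\]
has size $p^{O(s)}$. If $\eta$ and the finite costs are rationals of bit length $p^{O(1)}$, then $\cL$ can be computed in deterministic time $p^{O(s)}$.
\end{theorem}

\subsection{Setting up the Interpolation}

Put
\[
\lambda=\lfloor\ln s\rfloor,\quad B=p^2,\quad W=(s+1)B,\quad D=(1+\tfrac\eta4)B(\lambda+3),\quad V=\frac{W^s}{(s!)^2}.
\]
We look for $Q$ in the span of the monomials $X^aY_0^{b_0}\cdots Y_s^{b_s}$ with
\begin{equation}\label{eq:mon}
a<NB,\qquad b_0+\sum_{j=1}^sjb_j\le W,\qquad\sum_{j=0}^sb_j\le D.
\end{equation}
The symbol $u$ at position $i$ receives multiplicity
\[
T_{i,u}=\big\lfloor B\lambda\cdot\max\{0,\,1-\tfrac\eta4-c_i(u)\}\big\rfloor .
\]
For all $i$ and $u$ we require, in the ring $\F_p[t,E,Y_1,\dots,Y_s]$, that
\begin{equation}\label{eq:cond}
Q\Big(a_i+t,\ \ u-\sum_{j=1}^s(-t)^jY_j+t^{s+1}E,\ \ Y_1,\dots,Y_s\Big)\equiv0\pmod{t^{T_{i,u}}}.
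\end{equation}
These are homogeneous linear conditions on the coefficients of $Q$.

\begin{claim}\label{clm:unknowns}
At least $\eta NB^2V/5$ monomials satisfy \eqref{eq:mon}.
\end{claim}
\begin{proof}
The simplex $\{x\in\mathbb R_{\ge0}^{s+1}:x_0+\sum_{j\ge1}jx_j\le W\}$ has volume $W^{s+1}/((s+1)!\,s!)=BV$. For a uniform point in it, each of $x_0,x_1,2x_2,\dots,sx_s$ has mean $W/(s+2)<B$. So $\sum_jx_j$ has mean at most $B(2+\ln s)\le B(\lambda+3)$. By Markov's inequality, the part with $\sum_jx_j\le D$ has at least a fraction $1-1/(1+\eta/4)\ge\eta/5$ of the volume. Rounding a point of this part down gives an admissible vector $b$, and each $b$ accounts for volume at most $1$. There are $NB$ choices of $a$.
\end{proof}

\begin{claim}\label{clm:conditions}
The conditions \eqref{eq:cond} amount to at most $2eNB^2V\lambda^2s^{-\eta/4}$ linear equations.
\end{claim}
\begin{proof}
Fix $i,u$ with $T=T_{i,u}\ge1$. In the substitution for $Y_0$, each new factor $Y_j$ comes with $t^j$, and each factor $E$ comes with $t^{s+1}$. So a monomial $t^\nu E^gY_1^{b_1}\cdots Y_s^{b_s}$ with $\nu<T$ can appear only if $(s+1)g<T$ and $\sum_jjb_j\le W+T$.

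Since $T\le B\lambda$, there are at most $T(T/(s+1)+1)\le2B^2\lambda^2/s$ pairs $(\nu,g)$. The unit cubes based at the possible vectors $b$ are disjoint and lie in the simplex $\sum_jjx_j\le W+T+s(s+1)/2$. As $s(s+1)/2\le B$, the number of these vectors is at most
\[
\frac{(W+T+B)^s}{(s!)^2}\le Ve^{1+T/B}\le eVs^{1-\eta/4-c_i(u)}.
\]
Thus $(i,u)$ contributes at most $2eB^2V\lambda^2s^{-\eta/4}s^{-c_i(u)}$ equations. Now sum over $u$ and $i$.
\end{proof}

\begin{lemma}\label{lem:interp}
If $s\ge s_0(\eta)$, there is a nonzero $Q$ satisfying \eqref{eq:mon} and \eqref{eq:cond}, and every such $Q$ has $Q_f=0$ for all $f\in\cL$.
\end{lemma}
\begin{proof}
For large $s$ we have $2e\lambda^2s^{-\eta/4}<\eta/5$, so $Q$ exists by Claims~\ref{clm:unknowns} and~\ref{clm:conditions}. Let $f\in\cL$. Substituting $Y_j=f^{(j)}(a_i+t)$ and $E=E_f(t)$ in \eqref{eq:cond} and using \eqref{eq:taylor}, we see that $Q_f$ vanishes at $a_i$ to order at least $T_{i,f(a_i)}$. These orders add up to at least
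\[
B\lambda\sum_i\big(1-\tfrac\eta4-\min\{1,c_i(f(a_i))\}\big)-N\;\ge\;B\lambda k+\tfrac{3\eta}4B\lambda N-N .
\]
On the other hand,
\[
\deg Q_f<NB+Dk\le B\lambda k+\tfrac\eta4B\lambda N+5BN .
\]
Once $\lambda\ge12/\eta$, the number of zeros exceeds the degree, so $Q_f=0$.
\end{proof}

\subsection{Solving the Differential Equation}

The $Y$-degree of $Q$ may exceed the characteristic, so some variables may occur only through $p$-th powers. The next lemma allows for this.

\begin{lemma}\label{lem:ode}
Let $1\le s<p$, and let $Q\in\F_p[X,Y_0,\dots,Y_s]$ be nonzero with $X$-degree and $Y$-degree at most $p^3$. There are $p^{O(s)}$ polynomials $f\in\F_p[X]$ of degree less than $p$ with $Q_f=0$, and they can be listed in deterministic time $p^{O(s)}$.
\end{lemma}
\begin{proof}
We form a chain of nonzero polynomials of decreasing $Y$-degree, starting at $Q$. A member $R$ of positive $Y$-degree has a successor defined as follows.
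\begin{enumerate}
\item If some $\partial R/\partial Y_j$ is nonzero, take the largest such $j$. The successor is $\partial R/\partial Y_j$.
\item Otherwise $R\in\F_p[X,Y_0^p,\dots,Y_s^p]$, so $R=\sum_{\nu<p}X^\nu R_\nu^p$. The successor is any nonzero $R_\nu$. Since $p$-th powers lie in $\F_p[X^p]$, the identity $R_f=0$ implies $(R_\nu)_f=0$.
\end{enumerate}
The chain has at most $p^3$ steps and ends in a nonzero polynomial in $X$ alone. So for each solution $f$ there is a step of the first kind, from $R$ to $S=\partial R/\partial Y_j$, with $R_f=0$ and $S_f\ne0$. Since $\deg S_f<p^5$, some $a\in\F_{p^5}$ has $S_f(a)\ne0$.

Write $f(a+t)=\sum_{l<p}f_lt^l$, so that $f^{(i)}(a+t)=\sum_\nu\binom{\nu+i}{i}f_{\nu+i}t^\nu$. We claim that $R$, $a$ and $f_0,\dots,f_s$ determine $f$. For $i>j$, the variable $Y_i$ occurs in $R$ only through $Y_i^p$, and $f^{(i)}(a+t)^p\equiv f_i^p\pmod{t^p}$. Modulo $t^p$ we may therefore replace these variables by the constants $f_i$. Now let $s<l<p$ and $\nu=l-j$, so that $1\le\nu<p$. The coefficient of $t^\nu$ in $R_f(a+t)$ is
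\[
S_f(a)\binom lj f_l+(\text{a known function of }a,f_0,\dots,f_{l-1}).
\]
Here $S_f(a)=S(a,f_0,\dots,f_s)\neq0$, and $\binom lj\ne0$ in $\F_p$ because $l<p$. The coefficient is zero, so it determines $f_l$. This proves the claim.

There are at most $p^3\cdot p^{5(s+2)}$ choices of $(R,a,f_0,\dots,f_s)$. For each, we can run the recurrence and test the result in time $p^{O(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rs}]
For large $s$ we have $NB\le p^3$ and $D\le p^3$. So the linear system for $Q$ has size $p^{O(s)}$, and we can form and solve it in time $p^{O(s)}$. By Lemma~\ref{lem:interp}, every $f\in\cL$ satisfies $Q_f=0$. Apply Lemma~\ref{lem:ode} and discard the solutions outside $\cL$.
\end{proof}

\section{Stochastic Codes on the GV Bound}\label{sec:gv}

Fix $q$, $\delta\in(0,1-1/q)$ and an integer $w\ge2$, and put
\[
\eta=\frac1w,\qquad z=\frac{\delta}{(q-1)(1-\delta)}\in(0,1).
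\]
Let $N$ be large, let $m=O(\log N)$ be a multiple of $w$, and let $p=O(N)$ be a prime with $N\le p\le q^m$. The block length is $n=Nm$. Let $P\subseteq\F_q^m$ be the space of $w$-flat vectors, so $|P|=q^{\eta m}$.

\begin{definition}[Spread map]
For $\varphi:\F_p\to\F_q^m$ and $y\in\F_q^m$, let $d_y(u)=\min_{v\in P}\Delta(\varphi(u)+v,y)$. We call $\varphi$ spread if, for every $y$,
\[
\sum_{u\in\F_p}z^{d_y(u)}\le Z,\qquad\text{where }Z=p\,q^{-(1-2\eta)m}(1-\delta)^{-m}.
\]
\end{definition}

We first prove a theorem for any spread map, and then choose the map in Section~\ref{sec:inst}.

\begin{theorem}\label{thm:gen}
Let $\varphi$ be spread, and let $1\le k\le N$ satisfy $k\log_qp\le(1-H_q(\delta)-6\eta)n$. Then the code of Section~\ref{sec:setup} has rate $(k\log_qp)/n$ and distance $\delta$ with failure probability $2^{-\Omega(n)}$. Given $\varphi$, it is explicit and encodable in $\tO(n)$ time, and isolated codewords are decodable from $\delta n/2$ errors in time $2^{O(n^{1-\eta/2})}$.
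\end{theorem}

\subsection{Setting up the Code}\label{sec:setup}

The message set $\cM$ consists of the polynomials over $\F_p$ of degree less than $k$. Fix distinct $a_1,\dots,a_N\in\F_p$ and let
\[
\Phi(f)=\big(\varphi(f(a_1)),\dots,\varphi(f(a_N))\big)\in\F_q^n .
\]
Take $G$ and $h$ from Fact~\ref{fact:pad}. Let $K=\F_{q^h}$, which can be constructed in deterministic polynomial time~\cite{Sho}, and view $G$ as an $\F_q$-linear map on $K^2$. Writing each coefficient of $f$ with $m$ digits in base $q$ takes at most $n$ digits. This embeds $\cM$ in $K^d$ for some $d=O(1)$, which we choose so that the characteristic of $K$ does not divide $d+2$. We write $\theta(f,r)$ for the tag of the embedded message. The encoder draws $r\in K$ uniformly and outputs
\[
\Enc(f,r)=\Phi(f)+G\big(r,\theta(f,r)\big).
\]
This takes one multipoint evaluation, $N$ table lookups, $O(1)$ multiplications in $K$ and one encoding by $G$, for a total time of $\tO(n)$.

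\subsection{Counting the Neighbors}

\begin{lemma}\label{lem:list}
For every $y\in\F_q^n$, the set
\[
\mathcal N(y)=\{(f,g)\in\cM\times K^2\;:\;\Delta(\Phi(f)+G(g),y)\le\delta n\}
\]
has size $2^{O(n^{1-\eta/2})}$. A list containing every $f$ that occurs in it can be computed within the same time bound.
\end{lemma}
\begin{proof}
Split $y$ into blocks $y_1,\dots,y_N\in\F_q^m$. Let $s=\lceil p^{1-\eta}\rceil$ and
\[
c_i(u)=\log_s\big(Zz^{-d_{y_i}(u)}\big).
\]
Since $\varphi$ is spread, $\sum_us^{-c_i(u)}\le1$, and in particular $c_i\ge0$. Put
\[
\kappa=\frac{(1-H_q(\delta)-2\eta)\,m}{\log_qp}.
\]
Because $\log_qp\le m$, the hypothesis on $k$ gives $k/N\le\kappa-4\eta$.

Let $(f,g)\in\mathcal N(y)$. Every block of $G(g)$ lies in $P$, so $\sum_id_{y_i}(f(a_i))\le\delta n$. Using the identity $\delta\ln(1/z)-\ln(1-\delta)=H_q(\delta)\ln q$, we get
\begin{align*}
(\ln s)\sum_ic_i(f(a_i))&\le N\ln Z+\delta n\ln(1/z)\\
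&=N\ln p-(1-H_q(\delta)-2\eta)\,n\ln q\;=\;(1-\kappa)N\ln p .
\end{align*}
The left side is nonnegative, so $0\le\kappa\le1$, and
\[
\sum_ic_i(f(a_i))\le\frac{(1-\kappa)N}{1-\eta}\le(1-\kappa+2\eta)N .
\]
Round each cost up to a short rational, changing it by at most $\eta$. The constraint on the costs still holds, and the total cost of $f$ is at most $(1-\kappa+3\eta)N\le(1-\eta)N-k$. By Theorem~\ref{thm:rs}, $f$ belongs to a list of size $p^{O(s)}=2^{O(n^{1-\eta/2})}$, computable within that time bound.

For each $f$, the word $G(g)$ must lie within distance $\delta n$ of $y-\Phi(f)$. By Fact~\ref{fact:pad}, there are $O(1)$ such $g$.
\end{proof}

\subsection{Isolating the Codeword}

\begin{algorithm}[h]
\caption{Decoding an isolated codeword}\label{alg:dec}
\textbf{Input:} $y\in\F_q^n$ and a list $\cL\subseteq\cM$\\
\textbf{Output:} a message, or \textsc{Reject}
\begin{itemize}
\item For each $f'\in\cL$
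\begin{itemize}
\item Run the decoder of $G$ on $y-\Phi(f')$, and call its output $(r',\tau')$
\item If the decoder succeeds and $\Delta(\Enc(f',r'),y)\le\delta n/2$, return $f'$
\end{itemize}
\item Return \textsc{Reject}
\end{itemize}
\end{algorithm}

\begin{claim}\label{clm:dec}
If $(f,r)$ is $\delta$-isolated, $\Delta(\Enc(f,r),y)\le\delta n/2$ and $f\in\cL$, then Algorithm~\ref{alg:dec} returns $f$ in time $|\cL|\cdot\tO(n)$.
\end{claim}
\begin{proof}
For $f'=f$, the word $y-\Phi(f)$ is within distance $\delta n/2$ of $G(r,\theta(f,r))$. So $r'=r$ and the test passes. Any pair $(f',r')$ that passes has its codeword within distance $\delta n$ of $\Enc(f,r)$, and hence equals $(f,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Fix a message $f$. Suppose that $(f,r)$ is not $\delta$-isolated, as witnessed by $(f',r')\ne(f,r)$. Let
\[
g=(g_1,g_2)=\big(r'-r,\ \theta(f',r')-\theta(f,r)\big).
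\]
Since $G$ is linear and Hamming distance is invariant under translation,
\[
\Delta\big(\Phi(f')+G(g),\Phi(f)\big)=\Delta\big(\Enc(f',r'),\Enc(f,r)\big)\le\delta n .
\]
So $(f',g)$ lies in $\mathcal N(\Phi(f))$, a set that does not depend on $r$. Moreover $(f',g)\ne(f,0)$ and $\theta(f',r+g_1)=\theta(f,r)+g_2$. By Lemma~\ref{lem:amd}, each element of $\mathcal N(\Phi(f))$ arises in this way for at most $d+1$ values of $r$. By Lemma~\ref{lem:list} and $h=\Theta(n)$,
\[
\Pr_r\big[(f,r)\text{ is not $\delta$-isolated}\big]\le\frac{(d+1)\,2^{O(n^{1-\eta/2})}}{q^h}=2^{-\Omega(n)} .
\]
To decode a received word $y$, compute the list of Lemma~\ref{lem:list} for $y$. It contains the transmitted message, so Claim~\ref{clm:dec} applies.
\end{proof}

\subsection{Instantiating the Code}\label{sec:inst}

For the first main result it is enough to write symbols in base $q$.

\begin{theorem}\label{thm:main}
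Let $q$ be a prime power, $\delta\in(0,1-1/q)$ and $0<\eps<1-H_q(\delta)$. There is an explicit family of stochastic codes over $\F_q$ such that
\begin{enumerate}
\item the rate is at least $1-H_q(\delta)-\eps$,
\item the distance is $\delta$ with failure probability $2^{-\Omega(n)}$, and
\item encoding takes $\tO(n)$ time, and isolated codewords are decoded from $\delta n/2$ errors in time $2^{O(n^{1-\eps/16})}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $w=\lceil7/\eps\rceil$, so that $\eps/8\le\eta\le\eps/7$. For large $N$, let $m$ be the least multiple of $w$ with $q^m\ge2N$. By Bertrand's postulate there is a prime $p\in(q^m/2,q^m]$, and then $N\le p=O(N)$. Let $\varphi(u)$ be the string of base $q$ digits of $u\in\{0,\dots,p-1\}$, with the digits identified with the elements of $\F_q$ in any fixed way. Since $\varphi$ is injective, every $y$ satisfies
\[
\sum_uz^{d_y(u)}\le\sum_{v\in P}\ \sum_{x\in\F_q^m}z^{\Delta(x+v,y)}=q^{\eta m}\big(1+(q-1)z\big)^m=q^{\eta m}(1-\delta)^{-m}.
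\]
This is at most $Z$, because $p>q^m/2$ and $q^{\eta m}\ge2$. So $\varphi$ is spread.

Take $k=\lfloor(1-H_q(\delta)-6\eta)n/\log_qp\rfloor$. As $\log_qp\ge m-1$, we have $1\le k\le N$ for large $N$. The rate is at least $1-H_q(\delta)-6\eta-1/N\ge1-H_q(\delta)-\eps$. Now apply Theorem~\ref{thm:gen}.
\end{proof}

\section{Efficient Decoding at Low Rates}

The subexponential list of Lemma~\ref{lem:list} is needed to prove isolation at radius $\delta$. The decoder only needs a list at radius $\delta/2$. At low rates we can put enough redundancy into $\varphi$ to find this smaller list quickly, while keeping $\varphi$ spread.

\begin{theorem}\label{thm:dec}
Let $\delta\in[0.44,1/2)$ and $0<\eps<1-H_2(\delta)$. There is an explicit family of binary stochastic codes such that
\begin{enumerate}
\item the rate is at least $1-H_2(\delta)-\eps$,
\item the distance is $\delta$ with failure probability $2^{-\Omega(n)}$, and
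\item encoding takes $\tO(n)$ time, and isolated codewords are decoded from $\delta n/2$ errors in deterministic polynomial time. If $1-H_2(\delta)\le10^{-7}$, they are also decoded in randomized $\tO(n)$ time.
\end{enumerate}
\end{theorem}

\subsection{Setting up the Inner Map}

We keep the notation of Section~\ref{sec:gv}, with $q=2$ and $w=\max\{1000,\lceil7/\eps\rceil\}$. Let $b=0.17$ and $\rho=0.26$. These constants satisfy
\begin{equation}\label{eq:num}
2^{b-1}>0.56\ge1-\delta,\qquad H_2(\rho)<0.827,\qquad\frac\delta{2\rho}+\frac{1-H_2(\delta)}b<0.962 .
\end{equation}
For the last inequality, the left side is convex in $\delta$, and its values at $0.44$ and $0.5$ are $0.907\ldots$ and $0.961\ldots$. Let $m$ be the least multiple of $w$ with $2^{bm}\ge2N$, and let $p$ be a prime in $(2^{bm}/2,2^{bm}]$. Then $N\le p=O(N)$.

\begin{lemma}\label{lem:inner}
In deterministic time $N^{O(1)}$ we can find a spread map $\varphi:\F_p\to\F_2^m$ such that, for every $y$, fewer than $1000$ symbols $u$ have $d_y(u)\le\rho m$.
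\end{lemma}
\begin{proof}
Let $t=4w$. Choose $\varphi$ by evaluating a random polynomial of degree less than $t$ over $\F_{2^m}$ at $p$ distinct points. Its values are uniform and $t$-wise independent. If $X$ is a sum of $t$-wise independent indicators with mean at most $\mu$, then $\mathbb E[X(X-1)\cdots(X-\ell+1)]\le\mu^\ell$ for $\ell\le t$. Hence
\[
\Pr[X\ge t+A\mu]\le A^{-t}\qquad\text{and}\qquad\Pr[X\ge\ell]\le\mu^\ell .
\]
Fix $y$. The number $X_j$ of symbols with $d_y(u)=j$ has mean at most $\mu_j=p\,2^{(\eta-1)m}\binom mj$. So $X_j<t+2^{\eta m/2}\mu_j$, except with probability $2^{-2m}$. The number of symbols with $d_y(u)\le\rho m$ has mean at most $2^{(b+\eta+H_2(\rho)-1)m}\le2^{-0.002m}$. So it is less than $1000$, except with probability $2^{-2m}$.

By a union bound over $y$ and $j$, some $\varphi$ in the family satisfies all of these inequalities. The family has size $2^{tm}=N^{O(1)}$, and we find such a $\varphi$ by exhaustive search.

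It remains to check that $\varphi$ is spread. Let $Z_0=p\,2^{-m}(1-\delta)^{-m}$, which is at least $1/2$ by \eqref{eq:num}. Since $1+z=1/(1-\delta)$, for large $m$ we have
\[
\sum_uz^{d_y(u)}=\sum_jX_jz^j\le t(m+1)+2^{3\eta m/2}Z_0\le2^{2\eta m}Z_0=Z .\qedhere
\]
\end{proof}

\subsection{Instantiating the Code}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Use the map of Lemma~\ref{lem:inner} and $k=\lfloor(1-H_2(\delta)-6\eta)n/\log_2p\rfloor$. Then $k/N\le(1-H_2(\delta))/b+o(1)<1$. The rate, the distance and the encoding time follow from Theorem~\ref{thm:gen}, as in the proof of Theorem~\ref{thm:main}.

Let $y$ be within distance $\delta n/2$ of an isolated codeword $\Enc(f,r)$. By table lookup, compute the sets
\[
S_i=\{u\in\F_p\;:\;d_{y_i}(u)\le\rho m\},
\]
each of size less than $1000$. At most $\delta N/(2\rho)$ blocks contain more than $\rho m$ errors. On every other block $f(a_i)\in S_i$, because the pad on that block lies in $P$.

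Apply Theorem~\ref{thm:rs} with $0.01$ in place of $\eta$ and with the constant $s=\max\{s_0(0.01),1000^{100}\}$. Give cost $0.01$ to the elements of $S_i$ and infinite cost to all other symbols, so that $\sum_us^{-c_i(u)}\le1$. By \eqref{eq:num}, for large $N$,
\[
\sum_i\min\{1,c_i(f(a_i))\}\le\Big(\frac\delta{2\rho}+0.01\Big)N\le0.99N-k .
\]
We therefore obtain a list containing $f$ in time $p^{O(s)}=n^{O(1)}$, and Claim~\ref{clm:dec} finishes the decoding.

Suppose finally that $1-H_2(\delta)\le10^{-7}$, so that $k\le9\cdot10^{-7}N$. The polynomial $f$ passes through at least $0.038N$ of the points $(a_i,u)$ with $u\in S_i$. There are at most $1000N$ such points, and $\sqrt{k\cdot1000N}\le0.03N$. The Guruswami--Sudan algorithm~\cite{GS} finds all polynomials of degree less than $k$ that pass through more than $\sqrt{kM}$ of $M$ given points. Here $k=\Theta(N)$ and the threshold is exceeded by a constant factor, so its multiplicities and its output list have constant size. In that case Alekhnovich's implementation~\cite{Ale} runs in randomized $\tO(N)$ time. Claim~\ref{clm:dec} again finishes the decoding.
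\end{proof}

\end{document}
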